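\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\rel}{t_{\mathrm{rel}}}
\newcommand{\tls}{t_{\mathrm{LS}}}
\newcommand{\cls}{c_{\mathrm{LS}}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\la}{\lambda}

\begin{document}

\title{A short proof of the hitting time characterization of $L_2$ and
relative entropy mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hermon and Peres showed that the $L_2$ and relative entropy mixing times of a
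finite reversible Markov chain are determined, up to absolute constants, by the
tails of escape times from small sets. We give a short, self-contained proof of
their theorem, including its additive form $\tau_2\le\rho+C/\cls$. Both upper
bounds follow from one crude tail estimate for the density of the chain. In
place of Starr's maximal inequality we use a bound that is immediate from the
spectral theorem once the chain has run for one relaxation time. We also derive
their spectral characterization of the Log-Sobolev constant, with slightly
smaller constants, directly from the definition.
\end{abstract}

\section{Introduction}

The total variation mixing time of a reversible chain can be read off from
hitting times of large sets \cite{aldous82,oliveira,PS,BHP}. Hermon and Peres
\cite{HP} proved that the same is true of mixing in $L_2$ and in relative
entropy, provided that smaller sets are required to be escaped with higher
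probability. Their proof consists of three separate level-set arguments, each
based on Starr's maximal inequality \cite{starr}.

In this note we show that much less is needed. Aiming directly at an $L_2$
bound, as in \cite{HP}, calls for a precise estimate on the tail of the density
of the chain. However, \emph{any} power tail is enough: it bounds the density in
$L_p$ for some $p>1$, and hypercontractivity turns this into an $L_2$ bound in
time $O(1/\cls)$, which is exactly the error that the theorem allows. A power
tail can be obtained in a few lines, and the same lines settle the entropy case.

Throughout, $P$ is an irreducible transition matrix on a finite set $\Omega$
with $|\Omega|\ge2$, reversible with respect to $\pi$, and $(X_t)$ is the
continuous-time chain with generator $P-I$. The mixing times $\tau_2$ and
$\tau_{\Ent}$, the relaxation time $\rel$ and the Log-Sobolev time
$\tls=1/\cls$ are defined in \S\ref{s:pre}.

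\subsection{Hitting time characterizations of $\tau_2$ and $\tau_{\Ent}$}

Write $T_A:=\inf\{t:X_t\in A\}$, and call $A\subset\Omega$ \emph{small} if
$0<\pi(A)\le1/2$. Fix any constant $C_{\Ent}\ge6/5$. Let
$\rho:=\max_x\rho_x$ and $\rho_{\Ent}:=\max_x\rho_{\Ent,x}$, where
\begin{align*}
\rho_x&:=\min\Big\{t:\Pr_x[T_{A^c}>t]\le\pi(A)+\tfrac12\sqrt{\pi(A)\pi(A^c)}
\text{ for all small }A\Big\},\\
\rho_{\Ent,x}&:=\min\Big\{t:\Pr_x[T_{A^c}>t]\le
\min\Big(\frac{C_{\Ent}}{|\log\pi(A)|},\frac{99}{100}\Big)
\text{ for all small }A\Big\}.
\end{align*}
In \cite{HP} the sets are taken to be connected. The parameters are the same,
since the chain leaves $A$ exactly when it leaves the component of $A$
containing $x$, and both thresholds are non-decreasing in $\pi(A)\in(0,1/2]$.

\begin{theorem}[{\cite[Theorem 1.1]{HP}}]\label{thm:main}
There is a constant $C$, depending only on the choice of $C_{\Ent}$, such that
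every finite irreducible reversible chain satisfies
\begin{gather}
\rho\le\tau_2\le\rho+3/\cls\le136\rho,\label{eq:main2}\\
\rho_{\Ent}\le\tau_{\Ent}\le C\rho_{\Ent}.\label{eq:mainent}
\end{gather}
\end{theorem}

As in \cite{HP}, the constant $C_{\Ent}$ has to be large only for the sake of
the lower bound in \eqref{eq:mainent}. The proof of the upper bound works for
every $C_{\Ent}>0$.

\subsection{The Log-Sobolev time as a weighted relaxation time}

For a small set $A$, let $P_A$ be the restriction of $P$ to $A$ and let
$\la(A)$ be the least eigenvalue of $I-P_A$. Set
\[
\kappa:=\max_{A\text{ small}}\frac{|\log\pi(A)|}{\la(A)} .
\]
Here too one may restrict to connected sets, because $\la(A)$ is the minimum of
$\la(A')$ over the components $A'$ of $A$. The last inequality in
\eqref{eq:main2} rests on the following result, which we also prove.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{HP}}]\label{thm:LS}
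Every finite irreducible reversible chain satisfies
\[
\kappa\le\tls\le2\kappa+9\rel\le15\kappa .
\]
\end{theorem}

\begin{remark}
In \cite{HP} the constants $9$ and $15$ are $2(1+\log49)\approx9.78$ and $17$.
The theorem extends to a non-reversible $P$ by applying it to $(P+P^*)/2$,
which has the same Dirichlet form, with $\kappa$ computed for that chain.
\end{remark}

\subsection{Organization of this note}

Section \ref{s:pre} contains the definitions, three short preliminary results
and a discussion of earlier work. In \S\ref{s:overview} we prove the lower
bounds in Theorem \ref{thm:main} and compare our route to the upper bounds with
the original one. The remaining proofs are in \S\ref{s:proofs}. No result from
the literature on mixing times or functional inequalities is used without
proof.

\section{Propaedeutics}\label{s:pre}

\subsection{Distances and mixing times}

Norms $\|\cdot\|_p$ and inner products are taken with respect to $\pi$. Let
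$L:=I-P$ and $H_t:=e^{-tL}$. The law of $X_t$ started from $x$ is $\Pr_x^t$. If
a distribution $\mu$ has density $h=\mu/\pi$, then by reversibility $\mu H_t$
has density $H_th$. The relative entropy of $\mu$ is
$D(\mu\|\pi):=\E_\mu[\log h]$. Let
\[
\tau_{2,x}:=\min\{t:\|\Pr_x^t/\pi-1\|_2\le\tfrac12\},\qquad
\tau_{\Ent,x}:=\min\{t:D(\Pr_x^t\|\pi)\le\tfrac12\},
\]
and let $\tau_2$ and $\tau_{\Ent}$ be the maxima of these over $x$.

\subsection{The spectral gap and hypercontractivity}

The Dirichlet form is
\[
\cE(f,g):=\langle Lf,g\rangle
=\tfrac12\sum_{x,y}\pi(x)P(x,y)(f(x)-f(y))(g(x)-g(y)),\qquad\cE(f):=\cE(f,f).
\]
Let $\la=1/\rel$ be the least non-zero eigenvalue of $L$. By the spectral
theorem,
\begin{equation}\label{eq:poincare}
\Var_\pi f\le\rel\,\cE(f)\qquad\text{and}\qquad
\|H_tf-\E_\pi f\|_2\le e^{-t/\rel}\|f\|_2 ,
\end{equation}
and $\la(A)$ is the minimum of $\cE(g)/\|g\|_2^2$ over non-zero $g$ vanishing
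off $A$.

For $f\ge0$ let $\Ent_\pi(f):=\E_\pi[f\log f]-\E_\pi f\log\E_\pi f$. The
Log-Sobolev time $\tls$ is the least constant such that
$\Ent_\pi(f^2)\le\tls\,\cE(f)$ for all $f$. Taking $f=1+\varepsilon g$, for
which $\Ent_\pi(f^2)=2\varepsilon^2\Var_\pi g+o(\varepsilon^2)$, shows that
\begin{equation}\label{eq:relLS}
\rel\le\tls/2 .
\end{equation}
We need the following direction of Gross's theorem \cite{gross} (see also
\cite[Theorem 3.5]{DS}), and recall its standard proof.

\begin{fact}\label{fact:gross}
Let $p>1$ and $q(t):=1+(p-1)e^{4t/\tls}$. Then $\|H_tf\|_{q(t)}\le\|f\|_p$ for
all $f>0$ and $t\ge0$.
\end{fact}

\begin{proof}
Write $u=H_tf$ and $q=q(t)$. Since $q'=4(q-1)/\tls$,
\[
\|u\|_q^q\,\frac{d}{dt}\log\|u\|_q
=\frac{q'}{q^2}\Ent_\pi(u^q)-\cE(u,u^{q-1})
\le\frac{4(q-1)}{q^2}\cE(u^{q/2})-\cE(u,u^{q-1}).
\]
The right side is non-positive edge by edge, because
$(\int_a^bv^{q/2-1}dv)^2\le(b-a)\int_a^bv^{q-2}dv$.
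\end{proof}

\subsection{A maximal inequality after a delay}

\begin{lemma}\label{lem:max}
For every $f$ and every $m\ge1$ there is a function $G\ge0$ such that
\[
\|G\|_2\le e^{-m}\|f\|_2\qquad\text{and}\qquad
H_sf\le\E_\pi f+G\quad\text{for all }s\ge m\rel .
\]
\end{lemma}

\begin{proof}
Let $G:=\int_{m\rel}^\infty|LH_uf|\,du$. The second claim holds because
$H_sf-\E_\pi f=\int_s^\infty LH_uf\,du$. If $u\ge\rel$, then
$\gamma\mapsto\gamma e^{-\gamma u}$ is decreasing on $[\la,\infty)$, so the
spectral theorem gives $\|LH_uf\|_2\le\la e^{-\la u}\|f\|_2$. Integrating over
$u\ge m\rel$ proves the first claim.
\end{proof}

\subsection{Bounding $\rel$ and $\kappa$ by escape times}

\begin{lemma}\label{lem:escape}
We have $\rel\log2\le\kappa\le3\rho$ and $\rel\le100\rho_{\Ent}$.
\end{lemma}

\begin{proof}
Take $f\ne0$ with $Lf=\la f$, and choose its sign so that $A_0:=\{f>0\}$ is
small. On $A_0$ we have $Lf_+\le Lf=\la f_+$. Hence
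$\cE(f_+)\le\la\|f_+\|_2^2$, so $\la(A_0)\le\la$ and $\rel\log2\le\kappa$.

For any small $A$, the number $e^{-\la(A)t}$ is an eigenvalue of the
non-negative matrix $e^{-t(I-P_A)}$. It is therefore at most the largest row
sum:
\[
e^{-\la(A)t}\le\max_x\Pr_x[T_{A^c}>t].
\]
With $A=A_0$ and $t=\rho_{\Ent}$ this gives
$e^{-\la\rho_{\Ent}}\le99/100\le e^{-1/100}$. With $t=\rho$ and $a=\pi(A)$ it
gives $e^{-\la(A)\rho}\le a+\frac12\sqrt{a(1-a)}\le a^{1/3}$, and so
$\kappa\le3\rho$. For the last estimate on $a$, divide by $a^{1/3}$ and use
$a^{2/3}<0.64$ and $\frac12(a(1-a)^3)^{1/6}\le\frac12\,8^{-1/6}<0.36$.
\end{proof}

\subsection{Related work}

The idea of stopping the chain when it leaves the set where a maximal function
is large is due to Basu, Hermon and Peres \cite{BHP}. Applying it to the level
sets of the density is the idea of \cite{HP}. Lemma \ref{lem:tail} below keeps
both. In those papers the maximal function is controlled by Starr's inequality,
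which is proved with reverse martingales. That argument is also the one used in
the recent paper \cite[Lemma A.6]{CP}. Bounding a supremum over time by an
integral of the time derivative, as in Lemma \ref{lem:max}, is an old device
(see e.g.\ \cite{stein}). What matters here is that after a delay of $\rel$ it
needs no further input.

Lemma \ref{lem:escape} is essentially contained in \cite[\S3.4 and \S5.2]{HP},
and the bound $\kappa\le\tls$ is in \cite{GMT}. Our proof of the converse bound
is an instance of the truncation method of Maz'ya and of Bakry, Coulhon, Ledoux
and Saloff-Coste \cite{BCLS}. Schlichting and Slowik \cite{SS} gave a related
capacitary description of $\cls$ for Markov chains, from which M\"unch
\cite{munch} derived another description by Dirichlet eigenvalues. We claim no
novelty for the method. We use a logarithmic truncation because it retains the
coefficient $2$ in front of $\kappa$.

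\section{An overview of the approach}\label{s:overview}

\subsection{The lower bounds}\label{s:lower}

These are the easy part, and we argue much as in \cite[\S4.1]{HP}. Let $A$ be
small, $\mu=\Pr_x^t$ and $h=\mu/\pi$. Note that $\Pr_x[T_{A^c}>t]\le\mu(A)$. If
$t=\tau_{2,x}$, then by the Cauchy--Schwarz inequality
\[
\mu(A)-\pi(A)=\langle h-1,1_A-\pi(A)\rangle\le\tfrac12\sqrt{\pi(A)\pi(A^c)} .
\]
Hence $\rho_x\le\tau_{2,x}$. Now let $t=\tau_{\Ent,x}$, $a=\pi(A)$ and
$b=\mu(A)$. Jensen's inequality on $A$ and on $A^c$ gives
\[
\tfrac12\ge D(\mu\|\pi)\ge b\log\frac ba+(1-b)\log\frac{1-b}{1-a}
\ge b|\log a|-\eta(b),
\]
where $\eta(b):=-b\log b-(1-b)\log(1-b)\le\log2$. Thus
$b|\log a|\le\frac12+\log2<\frac65$. Also $b\le0.99$, since otherwise the right
side would exceed $0.99\log2-\eta(0.99)>0.68-0.06$. Hence
$\rho_{\Ent,x}\le\tau_{\Ent,x}$.

\subsection{The upper bounds}

Let $\mu$ be the law of the chain and $h$ its density. Lemma \ref{lem:tail}
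bounds $\mu(h>r)$ by $O(r^{-1/4})$ plus the probability of not escaping a set
of measure at most $r^{-1/2}$. For $L_2$ mixing this gives
$\mu(h>r)\le3r^{-1/4}$ at time $\rho_x+\rel$, and Fact \ref{fact:gross}
finishes the proof. For relative entropy it gives $\mu(\log h>s)=O(s^{-2})$
after a few multiples of $\rho_{\Ent}$, and we integrate over $s$.

The following steps of \cite{HP} are thereby avoided:
\begin{itemize}
\item Starr's inequality, and its $L\log L$ consequence from \cite{NPZ};
\item the auxiliary times $\bar\rho_x$ and $\bar\rho_{\Ent,x}$, and the argument
comparing $\bar\rho_x$ with $\rho_x$;
\item the two case analyses of level sets in \cite[\S\S5.1--5.2]{HP}, and the
decomposition of the law of the chain in the second of them;
\item the third level-set argument, which bounds a $2\to4$ norm of the
semigroup, and the interpolation theorem \cite[Theorem 3.10]{DS}, which converts
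that bound into a Log-Sobolev inequality.
\end{itemize}
The auxiliary times play no part in Theorem \ref{thm:main}, and we do not
reprove the intermediate bounds of \cite{HP} that are stated in terms of them.

\section{Proofs of the main results}\label{s:proofs}

\subsection{A tail bound for the density}

\begin{lemma}\label{lem:tail}
Let $x\in\Omega$, $t\ge0$ and $m\ge1$. Put $\mu:=\Pr_x^{t+m\rel}$ and
$h:=\mu/\pi$. For every $r>1$ there is a set $B$ with
$\pi(B)\le\frac14r^{-1/2}$ such that
\[
(1-1/r)\,\mu(h>r)\le2e^{-m}r^{-1/4}+\Pr_x[T_{B^c}>t].
\]
\end{lemma}

\begin{proof}
Let $A:=\{h>r\}$, so that $\pi(A)\le\mu(A)/r\le1/r$. Take $G$ from Lemma
\ref{lem:max} with $f=1_A$, and set $a:=2e^{-m}r^{-1/4}$ and $B:=\{G>a\}$. Then
\[
\pi(B)\le\|G\|_2^2/a^2\le e^{-2m}\pi(A)/a^2\le\tfrac14r^{-1/2}.
\]
On the event $\{T_{B^c}\le t\}$, the chain is at time $T_{B^c}$ in a state where
$G\le a$, and at least $m\rel$ time units remain. By the strong Markov property,
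its conditional probability of being in $A$ at time $t+m\rel$ is at most
$\pi(A)+a$. Therefore
\[
\mu(A)\le\pi(A)+a+\Pr_x[T_{B^c}>t]\le\mu(A)/r+a+\Pr_x[T_{B^c}>t].\qedhere
\]
\end{proof}

\subsection{An upper bound on $\tau_2$}

\begin{proposition}\label{prop:L2}
For every $x\in\Omega$ we have $\tau_{2,x}\le\rho_x+\tls+4\rel$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:tail} with $t=\rho_x$ and $m=1$. Since $\pi(B)\le1/4$, the
definition of $\rho_x$ gives
$\Pr_x[T_{B^c}>t]\le\sqrt{\pi(B)}\le\frac12r^{-1/4}$. So for all $r>1$,
\[
\mu(h>r)\le r^{-1}+\big(\tfrac2e+\tfrac12\big)r^{-1/4}\le3r^{-1/4},
\]
and consequently
\[
\|h\|_{9/8}^{9/8}=\E_\mu[h^{1/8}]=\int_0^\infty\mu(h>s^8)\,ds
\le1+\int_1^\infty3s^{-2}\,ds=4 .
\]
As $1+e^4/8\ge2$, Fact \ref{fact:gross} gives
$\|H_{\tls}h\|_2\le\|h\|_{9/8}\le4$. By \eqref{eq:poincare},
$\|H_{\tls+3\rel}h-1\|_2\le4e^{-3}<\frac12$. Finally, $H_{\tls+3\rel}h$ is the
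density of the chain at time $\rho_x+\tls+4\rel$.
\end{proof}

\subsection{An upper bound on $\tau_{\Ent}$}

\begin{proposition}\label{prop:ent}
There is an integer $m$, depending only on $C_{\Ent}$, such that
$\tau_{\Ent}\le m(\rho_{\Ent}+\rel)$.
\end{proposition}

\begin{proof}
Fix $x$ and an integer $m\ge2$. Apply Lemma \ref{lem:tail} with
$t=m\rho_{\Ent}$ and $r=e^s$, where $s>0$. Then $\pi(B)\le\frac14e^{-s/2}$, so
the Markov property and the definition of $\rho_{\Ent}$ give
\[
\Pr_x[T_{B^c}>m\rho_{\Ent}]\le\theta(s)^m,\qquad\text{where}\quad
\theta(s):=\min\Big(\frac{2C_{\Ent}}s,\frac{99}{100}\Big).
\]
Hence
\[
D(\mu\|\pi)\le\int_0^\infty\mu(\log h>s)\,ds\le
\int_0^\infty\min\Big(1,\frac{2e^{-m-s/4}+\theta(s)^m}{1-e^{-s}}\Big)ds .
\]
The last integrand depends neither on the chain nor on $x$. It is integrable for
$m=2$, and it decreases pointwise to $0$ as $m\to\infty$. By dominated
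convergence, the integral is at most $1/2$ for some $m$ depending only on
$C_{\Ent}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:LS}}

If $g$ vanishes off $A$, then Jensen's inequality gives
$\Ent_\pi(g^2)\ge|\log\pi(A)|\,\|g\|_2^2$. Thus $\kappa\le\tls$. The last
inequality of the theorem follows from $\rel\le\kappa/\log2$ (Lemma
\ref{lem:escape}). It remains to show that
$\Ent_\pi(f^2)\le(2\kappa+9\rel)\cE(f)$. Since $\cE(|f|)\le\cE(f)$, we may
assume that $f\ge0$ and $\|f\|_2=1$.

For $r>0$ let $g_r:=\log_+(f/r)$, where $\log_+:=\max(\log,0)$. For $0\le a<b$,
the Cauchy--Schwarz inequality gives
\[
\Big(\log_+\frac br-\log_+\frac ar\Big)^2
=\Big(\int_a^b1_{v>r}\frac{dv}v\Big)^2\le(b-a)\int_a^b1_{v>r}\frac{dv}{v^2}.
\]
The integral of the right side against $r\,dr$ is $(b-a)^2/2$. Summing over
edges, we get $\int_0^\infty\cE(g_r)\,r\,dr\le\cE(f)/2$. If $r\ge\sqrt2$, then
$g_r$ is supported on a set of measure at most $r^{-2}\le1/2$, so
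$\log(r^2)\|g_r\|_2^2\le\kappa\,\cE(g_r)$. Together these bounds yield
\begin{equation}\label{eq:Psi}
\E_\pi[\Psi(f)]\le2\kappa\,\cE(f),\qquad\text{where}\quad
\Psi(u):=4\int_{\sqrt2}^\infty\log(r^2)\,\log_+^2(u/r)\,r\,dr\ge0 .
\end{equation}

Let $\phi(u):=u^2\log u^2-u^2+1$, so that $\Ent_\pi(f^2)=\E_\pi[\phi(f)]$. We
claim that
\begin{equation}\label{eq:pointwise}
\phi(u)\le\Psi(u)+\tfrac92(u-1)^2\qquad\text{for all }u\ge0 .
\end{equation}
Suppose first that $u\le7$. We have $\phi(1)=\phi'(1)=0$, and
$\phi''(v)=4+4\log v$ is concave and increasing. By Taylor's formula and
Jensen's inequality,
\[
\phi(u)=(u-1)^2\int_0^1(1-s)\,\phi''(1+s(u-1))\,ds
\le\tfrac12\phi''\Big(\frac{u+2}3\Big)(u-1)^2\le2(1+\log3)(u-1)^2,
\]
and $2(1+\log3)<9/2$. Suppose next that $u\ge7$. Using
$1_{r\ge\sqrt2}\log r^2\ge\log r^2-1$ for all $r>0$ and substituting
$r=ue^{-s}$, we get
\[
\Psi(u)\ge4u^2\int_0^\infty(\log u^2-1-2s)\,s^2e^{-2s}\,ds=u^2(\log u^2-4).
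\]
So $\phi(u)-\Psi(u)\le3u^2+1\le\frac92(u-1)^2$, and \eqref{eq:pointwise} is
proved.

Finally, $0\le\E_\pi f\le1$ implies that
$\E_\pi[(f-1)^2]=2(1-\E_\pi f)\le2\Var_\pi f\le2\rel\,\cE(f)$. Taking
expectations in \eqref{eq:pointwise} and using \eqref{eq:Psi} completes the
proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The lower bounds were proved in \S\ref{s:lower}. Proposition \ref{prop:L2} and
\eqref{eq:relLS} give $\tau_2\le\rho+3\tls$. Theorem \ref{thm:LS} and Lemma
\ref{lem:escape} give $3\tls\le45\kappa\le135\rho$. This proves
\eqref{eq:main2}. Proposition \ref{prop:ent} and Lemma \ref{lem:escape} give
$\tau_{\Ent}\le101m\,\rho_{\Ent}$, which proves \eqref{eq:mainent}. \qed

\begin{remark}
Proposition \ref{prop:L2} and Theorem \ref{thm:LS} also give
$\tau_{2,x}\le\rho_x+2\kappa+13\rel$ for each starting state $x$. Since
$\rel\log2\le\kappa$, this implies the bound
$\tau_{2,x}\le\rho_x+8\kappa+(5+6\log2)\rel$ of \cite[Theorem 5.1]{HP}.
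\end{remark}

\end{document}
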